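\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{frontmatter}

\title{A short proof for a family of $\frac{q-1}{2}$-ovoids of $Q(4,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feng and Tao on $\frac{q-1}{2}$-ovoids of the generalized quadrangle $Q(4,q)$, where $q\equiv 1\pmod 4$ and $q>5$. It rests on one sign-reversing involution and on the fact that a conic has $q+1$ points. The argument works without change for every odd prime power $q\geq 5$.
\end{abstract}

\end{frontmatter}

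\section{Introduction}

A \textit{generalized quadrangle} of order $(s,t)$ is a point-line geometry with $s+1$ points per line and $t+1$ lines per point, in which two points share at most one line and a point off a line is collinear with exactly one point of that line; see \cite{PT}. The points and lines lying on a parabolic quadric of $\mathrm{PG}(4,q)$ form the generalized quadrangle $Q(4,q)$, of order $(q,q)$. Following Thas \cite{Thas}, a set of points is called an \textit{$m$-ovoid} if it has exactly $m$ points on every line.

We recall the relevant constructions. For even $q$, Cossidente et al.\ \cite{CCEM} obtained $m$-ovoids of $Q(4,q)$ for all $1\leq m\leq q$. For odd $q$, the hemisystems of Cossidente and Penttila \cite{CP} yield $\frac{q+1}{2}$-ovoids. Bamberg, Law and Penttila \cite{BLP} found $\frac{q-1}{2}$-ovoids for small odd $q$ by computer. Infinite families with $m=\frac{q-1}{2}$ were then constructed by Feng, Momihara and Xiang \cite{FMX} for $q\equiv 3\pmod 4$, and by Feng and Tao \cite{FT} for $q\equiv 1\pmod 4$, $q>5$. Both proofs describe the orbits of a prescribed group, sort the lines into four cases, and intersect a line with each of five parts of the set, using character sums and calculations with the roots of a quadratic equation. We know of no other proof for either family.

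In this paper, we prove the theorem of Feng and Tao by pairing off the points of a line. On every line that avoids two special points there is an explicit involution, and it reverses a certain sign (Lemma~\ref{lem:inv}). This one fact shows that the relevant quadratic form is non-degenerate on the line, and it accounts for both of the exceptional parts of the set. What remains is to count the points of a conic. The result is Theorem~\ref{thm:main}, whose proof uses no group orbits and does not depend on $q$ modulo $4$. Corollary~\ref{cor:FT} recovers the exact sets of \cite{FT}, for all values of their parameters. No result of \cite{FMX} or \cite{FT} is used in these proofs.

The model of $Q(4,q)$, and the idea of selecting points by the quadratic character of $z^2+kxy$ and adding suitable orbits, are taken from \cite{FMX,FT}. Splitting an orbit into two halves that are interchanged by an involution is a known device for hemisystems. It underlies \cite{CP} and the AB-Lemma of Bayens (see \cite[Section~2]{BGLR}), and Lansdown and Niemeyer \cite{LN} apply it with reflections of orthogonal planes. Our contribution is the particular involution and sign below, and the proof that they give.

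\section{The model and the sign function}

\subsection{A model for $Q(4,q)$}

Let $q$ be an odd prime power, and write $N(\alpha)=\alpha^{q+1}$ for $\alpha\in\F_{q^2}$. As in \cite{FT}, we take $Q(4,q)$ to be the quadric
\[
xy+N(\alpha)+z^2=0
\]
in the projective space of the $\F_q$-space $\F_q\times\F_q\times\F_{q^2}\times\F_q$, with coordinates $(x,y,\alpha,z)$. Its polar form is
\[
B\big((x,y,\alpha,z),(u,v,\beta,w)\big)=xv+yu+\alpha\beta^q+\alpha^q\beta+2zw .
\]
Below, ``point'' and ``line'' refer to $Q(4,q)$ unless stated otherwise.

The section $z=0$ is an elliptic quadric, which contains no line. Hence every line $\ell$ has exactly one point
\begin{equation}\label{eq:W}
W=(u,v,\beta,0),\qquad uv=-N(\beta),
\end{equation}
in this hyperplane. Points with $z\neq0$ are called \textit{affine} and are always scaled so that $z=1$. If $P$ is an affine point of $\ell$, then the affine points of $\ell$ are $P+tW$ with $t\in\F_q$.

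\subsection{The sign of an affine point}

Let $\square_q$ be the set of nonzero squares of $\F_q$, and let $\eta(t)=t^{\frac{q-1}{2}}$ be the quadratic character of $\F_q$, with $\eta(0)=0$. For an affine point $P=(x,y,\alpha,1)$, put $\xi(P)=x$ if $x\neq0$ and $\xi(P)=y$ if $x=0$. The \textit{sign} of $P$ is
\[
\sigma(P)=\eta(\xi(P))\,\alpha^{\frac{q+1}{2}}\in\F_{q^2}.
\]
It is zero if $x=y=0$. Otherwise
\begin{equation}\label{eq:square}
\sigma(P)^2=N(\alpha)=-1-xy,
\end{equation}
so that $\sigma(P)$ is determined by $xy$ up to a factor $\pm1$.

\section{The involution on a line}

Let $\ell$ be a line whose point $W$ in \eqref{eq:W} has $uv\neq0$. For an affine point $P=(x,y,\alpha,1)$ of $\ell$, define
\[
P'=\left(-\frac{uy}{v},\ -\frac{vx}{u},\ -\frac{\beta\alpha^q}{\beta^q},\ 1\right).
\]
This is the image of $P$ under the product of the reflections in $(u,v,0,0)$ and $(0,0,\beta,0)$.

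\begin{lemma}\label{lem:inv}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] $P'=P+t_0W$, where $t_0=-(xv+yu)/(uv)$. The affine points of $\ell$ at which the product of the first two coordinates equals $xy$ are precisely $P$ and $P'$ (which may coincide).
\item[(ii)] If $xy=0$ or $xy(1+xy)\in\square_q$, then $\sigma(P')=-\sigma(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $B(P,W)=0$ and $uv=-N(\beta)$, we also have $t_0=-(\alpha\beta^q+\alpha^q\beta)/N(\beta)$. The two expressions for $t_0$ give $P+t_0W=P'$. The second claim follows from
\[
(x+tu)(y+tv)=xy+uv\,t(t-t_0).
\]

(ii) In both cases $N(\alpha)=-1-xy\neq0$. The third coordinate of $P'$ is $\alpha$ times $-(\alpha/\beta)^{q-1}$, and
\[
\left(-(\alpha/\beta)^{q-1}\right)^{\frac{q+1}{2}}=-\eta(-1)\,\eta\big(N(\alpha/\beta)\big)=-\eta\big(uvN(\alpha)\big).
\]
So it suffices to show that $\xi(P')$ is $\xi(P)$ times an element of character $\eta(uvN(\alpha))$. If $xy=0$, then $N(\alpha)=-1$, and the factor $-u/v$ or $-v/u$ has this character. If $xy(1+xy)=-xyN(\alpha)$ lies in $\square_q$, then the factor is $-uy/(vx)$, of character $\eta(-uvxy)=\eta(uvN(\alpha))$.
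\end{proof}

\section{The construction of $\frac{q-1}{2}$-ovoids in $Q(4,q)$}

Choose $k\in\F_q^*$ with $1-k\in\square_q$. There are $\frac{q-3}{2}$ choices, so this is possible for every odd $q\geq5$. Put
\[
F(x,y,\alpha,z)=z^2+kxy,
\]
and choose $\theta,\iota\in\F_{q^2}$ with $\theta^2=(1-k)/k$ and $\iota^2=-1$. We define $\cM=\cM_1\cup\cM_2\cup\cM_3$, where the three disjoint parts are
\begin{equation}\label{eq:M}
\begin{aligned}
\cM_1&=\{P=(x,y,\alpha,z)\in Q(4,q)\mid F(P)\in\square_q,\ xy\neq0\},\\
\cM_2&=\{P=(x,y,\alpha,1)\in Q(4,q)\mid F(P)=0,\ \sigma(P)=\theta\},\\
\cM_3&=\{P=(x,y,\alpha,1)\in Q(4,q)\mid xy=0,\ \sigma(P)=\iota\}.
\end{aligned}
\end{equation}

We need one standard count.

\begin{lemma}\label{lem:conic}
Let $f(X,Y)$ be a quadratic form over $\F_q$ that vanishes at $n_0$ points of $\mathrm{PG}(1,q)$ and takes a value in $\square_q$ at $n_+$ points. If $n_0\in\{0,2\}$, then $2n_++n_0=q+1$.
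\end{lemma}

\begin{proof}
A degenerate binary form has $1$ or $q+1$ zeros, so $f$ is non-degenerate. Hence $Z^2=f(X,Y)$ is a non-degenerate conic and has $q+1$ points. Two of them lie over each point with $f\in\square_q$, one lies over each zero of $f$, and there are no others.
\end{proof}

\begin{thm}\label{thm:main}
For every odd prime power $q\geq5$ and all $k,\theta,\iota$ as above, the set $\cM$ is a $\frac{q-1}{2}$-ovoid of $Q(4,q)$.
\end{thm}

\begin{proof}
Let $\ell$ be a line, and let $W=(u,v,\beta,0)$ be its point with $z=0$.

\medskip
\textbf{Case 1.} $uv=0$.

Here $\beta=0$, so $W$ is $(1,0,0,0)$ or $(0,1,0,0)$, and $W\notin\cM$. As $\ell\subset W^\perp$, its affine points are $(t,0,\alpha,1)$ or $(0,t,\alpha,1)$ respectively, where $t$ runs over $\F_q$ and $\alpha$ is fixed with $N(\alpha)=-1$. Such a point lies in $\cM$ if and only if $\eta(t)\alpha^{\frac{q+1}{2}}=\iota$. Since $\alpha^{\frac{q+1}{2}}=\pm\iota$, this holds for exactly $\frac{q-1}{2}$ values of $t$.

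\medskip
\textbf{Case 2.} $uv\neq0$.

Neither $F$ nor $xy$ vanishes at $W$, so their zeros on $\ell$ are affine. Let $n_0$ and $n_+$ be the numbers of points of $\ell$ with $F=0$ and with $F\in\square_q$ respectively.

\begin{enumerate}
\item[(2.1)] $n_0\in\{0,2\}$ and $|\ell\cap\cM_2|=n_0/2$.

Suppose that $F$ has a zero $P$ on $\ell$. Then $xy=-1/k$, so $xy(1+xy)=(1-k)/k^2\in\square_q$. By Lemma~\ref{lem:inv} and \eqref{eq:square}, the zeros of $F$ on $\ell$ are $P$ and $P'$, and their signs are $\theta$ and $-\theta$ in some order. Thus $P\neq P'$, and exactly one of them lies in $\cM_2$.

\item[(2.2)] $|\ell\cap(\cM_1\cup\cM_3)|=n_+-1$.

The zeros of $xy$ on $\ell$ have $F=1$. Hence the $n_+$ points with $F\in\square_q$ are these zeros together with the points of $\ell\cap\cM_1$, and we must show that exactly one of these zeros lies outside $\cM_3$. As $u\neq0$, the line has a point $P=(0,y,\alpha,1)$, and by Lemma~\ref{lem:inv} the zeros are $P$ and $P'$. If $y=0$, then $P'=P$ and $\sigma(P)=0$. If $y\neq0$, then their signs are $\iota$ and $-\iota$ in some order. The claim holds either way.
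\end{enumerate}
Lemma~\ref{lem:conic}, applied to the restriction of $F$ to $\ell$, now gives
\[
|\ell\cap\cM|=n_++\frac{n_0}{2}-1=\frac{q-1}{2}.\qedhere
\]
\end{proof}

It remains to translate the notation of \cite{FT} into ours. Let $q\equiv1\pmod4$ and $q>5$. Let $\omega$ be a primitive element of $\F_{q^2}$, and let $a,b\in\F_q^*$ satisfy $1+a^2=b^2$. Let $H$ be the group of maps
\[
T_{\lambda,\mu}:(x,y,\alpha,z)\mapsto(\lambda x,\lambda^{-1}y,\eta(\lambda)\mu\alpha,z),\qquad \lambda\in\F_q^*,\ \mu\in\F_{q^2}^*,\ \mu^{\frac{q+1}{2}}=1.
\]
Let $\tau$ be the map $(x,y,\alpha,z)\mapsto(y,x,\alpha^q,z)$, and write $O(P)$ for the orbit of $P$ under $\langle H,\tau\rangle$. Finally, put
\[
\cT=\{(x,y,\alpha,1)\in Q(4,q)\mid 1+b^{-2}xy\in\square_q,\ xy\alpha\neq0\}.
\]

\begin{cor}[Feng and Tao \cite{FT}]\label{cor:FT}
The set
\[
O(1,-1,0,1)\cup O(1,-\omega^{2(q+1)},\omega^2,0)\cup O(1,0,\omega^{\frac{q-1}{2}},1)\cup\cT\cup O(1,-b^2,a,1)
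\]
is a $\frac{q-1}{2}$-ovoid of $Q(4,q)$.
\end{cor}

\begin{proof}
We show that this set is $\cM$ for $k=b^{-2}$, $\theta=a^{\frac{q+1}{2}}$ and $\iota=\omega^{\frac{q^2-1}{4}}$. These values are admissible, since $1-k=(a/b)^2$, $\theta^2=a^2=(1-k)/k$ and $\iota^2=-1$. Note that $\frac{q+1}{2}$ is odd, $-1\in\square_q$, and $\theta,\iota\in\F_q$.

For $\alpha_0\neq0$, the $H$-orbit of a point $(1,d,\alpha_0,1)$ consists of the affine points with $x\neq0$, $xy=d$ and sign $\alpha_0^{(q+1)/2}$: take $\lambda=x$ and $\mu=\eta(x)\alpha/\alpha_0$. Also $\sigma(\tau P)=\sigma(P)^q$ whenever $xy\in\square_q\cup\{0\}$. So $\tau$ preserves $\cM_2$ and interchanges the parts $x\neq0$ and $x=0$ of $\cM_3$. Therefore $\cM_2=O(1,-b^2,a,1)$ and $\cM_3=O(1,0,\omega^{\frac{q-1}{2}},1)$.

The points of $\cM_1$ with $\alpha z\neq0$ form $\cT$. Those with $\alpha=0$ are the points $(\lambda,-\lambda^{-1},0,1)$, which form $O(1,-1,0,1)$. Those with $z=0$ form a $\tau$-invariant set, consisting of the points $(1,-N(\beta),\beta,0)$ with $\beta$ a nonzero square of $\F_{q^2}$. The map $T_{\lambda,\mu}$ multiplies this $\beta$ by $\eta(\lambda)\lambda^{-1}\mu$. Now $\lambda\mapsto\eta(\lambda)\lambda^{-1}$ permutes $\F_q^*$, being its own inverse, and $\gcd(q-1,\frac{q+1}{2})=1$. So these multipliers form the subgroup of order $\frac{q^2-1}{2}$ of $\F_{q^2}^*$, which is the group of squares. Hence this last part is $O(1,-\omega^{2(q+1)},\omega^2,0)$.
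\end{proof}

\begin{remark}
For $q\equiv3\pmod4$, the sets of \cite[Section~2]{FMX} lie on the quadric $X_1X_2+Y^{q+1}-Z^2=0$ and depend on an element $a\in\F_q^*$ with $1+a^2\in\square_q$. If $N(\gamma)=-1$, then $(X_1,X_2,Y,Z)\mapsto(X_1,-X_2,\gamma Y,Z)$ carries that quadric to ours. Comparing with the lists of orbit points given there shows that it carries those sets to sets \eqref{eq:M} with $k=-a^2$. Thus the families of \cite{FMX} and \cite{FT} are instances of a single construction.
\end{remark}

\section{Concluding remarks}

We have proved the theorem of Feng and Tao as a special case of a statement that is uniform in $q$. The hypothesis $1-k\in\square_q$ enters the proof at one place only, namely step (2.1), where it makes the involution reverse the sign of a zero of $F$. Theorem~\ref{thm:main} includes $q=5$, where one may take $k=2$. For $q=3$, the elliptic quadric $z=0$ is a $1$-ovoid. So the existence of $\frac{q-1}{2}$-ovoids of $Q(4,q)$ for all odd $q$, previously assembled from \cite{FMX}, \cite{FT} and a computer example in \cite{BLP}, follows from one argument without the use of a computer.

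\end{document}
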